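\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{ntheorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{nremark}{Remark}

\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}{\z@}%
  {2ex \@plus1ex \@minus.2ex}{-0.5em}{\normalfont\normalsize\bfseries}}
\makeatother

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Algd}{\mathrm{Algd}_A}
\newcommand{\Mod}{\mathrm{Mod}^{\mathrm{dg}}}
\DeclareMathOperator{\Tot}{Tot}
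\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\title{Homotopical algebra for Lie algebroids via bar resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nuiten's theorem that dg-Lie algebroids and
$L_\infty$-algebroids over a commutative dg-algebra in characteristic zero
form right proper, tractable semi-model categories. No analysis of cell
attachments is needed. A cofibrant algebroid is a retract of the total complex
of its bar resolution, and this reduces the theorem to free algebroids, where
it follows from the K\"unneth formula. The same retraction proves his results
on cofibrant objects and sifted homotopy colimits, and the Quillen equivalence
between the two categories.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives a short construction of the homotopy theory of
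\emph{dg-Lie algebroids} over a commutative dg-algebra $A$. These objects play
the role for deformation theory over $A$ that dg-Lie algebras play over a
field \cite{nuiK}. Their homotopy theory rests on the following result.

\begin{ntheorem}[{Nuiten \cite[Theorem 3.1]{nui}}]
For every commutative dg-algebra $A$ over a field of characteristic zero, the
quasi-isomorphisms and the degreewise surjections are the weak equivalences and
fibrations of a right proper, tractable semi-model structure on dg-Lie
algebroids over $A$. The same holds for $L_\infty$-algebroids.
\end{ntheorem}

The difficulty lies in a single assertion. Let $F(D)$ be the free algebroid on
an acyclic complex $D$ with a map to the derivations of $A$. One has to show that
\[
i\colon \g\longrightarrow \g\amalg F(D)
\]
is a quasi-isomorphism when $\g$ is cofibrant. For algebras over an operad in
characteristic zero this holds for all $\g$ \cite{hin}. For algebroids it does
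not \cite[Example 3.2]{nui}: the new generators act on $A$, and this can force
new relations in $\g$.

The proof in \cite[Section 4]{nui} determines the structure of the coproduct.
It introduces weakly filtered algebroids and reduced enveloping operads,
computes the associated graded of a cell attachment, and uses a cell
decomposition of $\g$ to show that the weak filtration consists of injections.
The later accounts known to us, such as \cite{cal,fj,pis}, take the theorem
from that source.

Our proof never computes $\g\amalg F(D)$. It has three steps.
\begin{enumerate}
\item If $\g=F(V)$ is free on a complex, then $i$ is the map
$F(V)\to F(V\oplus D)$. This is a quasi-isomorphism by the K\"unneth formula.
\item Every $\g$ has a simplicial bar resolution $B_\bullet$ by free algebroids.
By (1), the map of total complexes
$u\colon \Tot(B_\bullet)\to\Tot(B_\bullet\amalg F(D))$ is a quasi-isomorphism.
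\item The shuffle map makes these total complexes into algebroids. If $\g$ is
cofibrant, then $\Tot(B_\bullet)\to\g$ has a section, and the universal property
of the coproduct makes $i$ a retract of $u$.
\end{enumerate}
Cofibrancy is thus used only through its definition, to choose one section.
The same section also replaces the induction on cells in the proof of the second
theorem of \cite{nui}.

\begin{ntheorem}[{Nuiten \cite[Theorem 3.3]{nui}}]
The functor that remembers only the dg-$A$-module and the anchor of an algebroid
is right Quillen, and it preserves cofibrant objects and sifted homotopy colimits.
\end{ntheorem}

\begin{nremark}[Earlier work]
The theorems are Nuiten's, and the tools are classical. The formula for free
algebroids appears in \cite[Section 2]{nui}; we prove it using the semidirect
product familiar from trivial Lie algebroids \cite{mac}. The shuffle bracket on
normalised chains goes back to Quillen \cite[I.4]{quiR}. Its version for dg-Lie
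algebroids is noted in \cite[Example 3.4]{nui}, where it illustrates the
theorems but plays no part in their proofs. Monadic bar resolutions \cite{may}
are widely used to study algebras once a model structure is available
\cite{br,har,jn}, and Ching and Riehl \cite{cr} use bar resolutions to construct
a model structure on coalgebras. The contribution of this paper is the retract
argument of step (3), as a way to construct the semi-model structure. No result
of \cite{nui} is used in the proofs.
\end{nremark}

\paragraph{Outline}
Section \ref{sec:prelim} fixes the definitions and describes free algebroids.
Section \ref{sec:main} contains the precise statements, including the comparison
between dg-Lie algebroids and $L_\infty$-algebroids. They are proved in Section
\ref{sec:bar}, whose central point is Proposition \ref{prop:key}.

\paragraph{Conventions}
The ground field $k$ has characteristic zero and $\otimes$ means $\otimes_k$.
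Complexes are unbounded, with a differential $\partial$ of degree $-1$, and
$V[n]$ is the $n$-fold suspension of $V$. We fix an arbitrary unital commutative
dg-algebra $A$. The categories $\Mod_k$ of complexes and $\Mod_A$ of
dg-$A$-modules carry their projective model structures.

\section{Preliminaries}\label{sec:prelim}
We need two facts about algebroids: they form a locally presentable category,
and the free algebroid functor preserves quasi-isomorphisms. After proving these,
we list the axioms to be verified.

\paragraph{Algebroids}
Let $\cP$ be either the Lie operad or the $L_\infty$-operad
\cite[Section 13.2]{lv}. An $L_\infty$-algebra is a complex with graded
antisymmetric $n$-ary brackets of degree $n-2$, for $n\geq 2$, that satisfy the
higher Jacobi identities. It is a dg-Lie algebra when the brackets of arity
$\geq 3$ vanish. Maps are always strict. The free $\cP$-algebra on a complex $V$ is
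\[
\cP(V)=\bigoplus_{n\geq 1}\cP(n)\otimes_{\Sigma_n}V^{\otimes n}.
\]
The derivations $T_A=\mathrm{Der}_k(A,A)$ form a dg-$A$-module and a dg-Lie
algebra, hence a $\cP$-algebra.

\begin{definition}
An \emph{algebroid} is a dg-$A$-module $\g$ with a $k$-linear $\cP$-algebra
structure and an \emph{anchor} $\rho\colon\g\to T_A$. The anchor must be a map of
dg-$A$-modules and of $\cP$-algebras, and the following Leibniz rules must hold:
\begin{equation}\label{eq:leibniz}
\begin{aligned}
{}[x,ay]&=(-1)^{|a||x|}a[x,y]+\rho(x)(a)\,y,\\
[x_1,\dots,x_{n-1},ay]&=(-1)^{|a|(n+|x_1|+\dots+|x_{n-1}|)}
  a[x_1,\dots,x_{n-1},y]\qquad (n\geq 3).
\end{aligned}
\end{equation}
Maps of algebroids preserve all of this structure. We write $\Algd$ for the
resulting category.
\end{definition}

For the two choices of $\cP$, these are the dg-Lie algebroids and the
$L_\infty$-algebroids of \cite{nui}. The initial algebroid is $0$ and the
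terminal one is $T_A$.

\begin{lemma}\label{lem:presentable}
The category $\Algd$ is locally finitely presentable. Its limits and filtered
colimits are computed in $\Mod_k/T_A$.
\end{lemma}
\begin{proof}
Say that $x\in\g_n$ has sort $(n,t)$ if $\rho(x)=t$. The linear structure,
multiplication by each homogeneous $a\in A$, the differential and the brackets
are finitary operations. The sort of the output is found by performing the same
operation in $T_A$, and this encodes the conditions on the anchor. The remaining
axioms are equations; in \eqref{eq:leibniz}, the element $\rho(x)(a)\in A$ depends
only on $a$ and the sort of $x$. Hence $\Algd$ is a variety of many-sorted
finitary algebras. Any such variety is locally finitely presentable, with limits
and filtered colimits computed sort by sort \cite[Chapter 3]{ar}.
\end{proof}

\paragraph{Free algebroids}
The complex underlying a free algebroid does not depend on the anchor.

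\begin{lemma}\label{lem:free}
The forgetful functor $\Algd\to\Mod_k/T_A$ has a left adjoint $F$, and there is a
natural isomorphism of dg-$A$-modules $F(V)\cong A\otimes\cP(V)$. In particular,
$F$ preserves quasi-isomorphisms.
\end{lemma}
\begin{proof}
Give $\m=A\otimes\cP(V)$ the $A$-multilinear extension of the brackets of
$\cP(V)$. The dg-Lie algebra $T_A$ acts on $\m$ by derivations, through the
factor $A$. Form the semidirect product $T_A\ltimes\m$: for $t\in T_A$ and
$v\in\m$ one sets $[t,v]=t\cdot v$, and a bracket of arity $\geq 3$ vanishes if
one of its entries lies in $T_A$. This is a $\cP$-algebra. Indeed, apart from
those of $T_A$ and of $\m$, its only nontrivial Jacobi identities say that the
action is a chain map, is by derivations, and respects commutators. The rules
\eqref{eq:leibniz} hold with the projection to $T_A$ as anchor, because
$t\cdot(av)=t(a)v+(-1)^{|a||t|}a(t\cdot v)$ and $(at)\cdot v=a(t\cdot v)$.
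So $T_A\ltimes\m$ is an algebroid.

Extend the given map $V\to T_A$ to a map of $\cP$-algebras
$\rho\colon\cP(V)\to T_A$. Since derivations kill $1\in A$, the map
\[
\cP(V)\longrightarrow T_A\ltimes\m,\qquad x\longmapsto(\rho(x),1\otimes x)
\]
is a map of $\cP$-algebras over $T_A$. Let $F(V)$ be the $A$-span of its image.
It is a subalgebroid by \eqref{eq:leibniz}, and the second projection identifies
it with $A\otimes\cP(V)$ as a dg-$A$-module.

A chain map over $T_A$ from $V$ to an algebroid $\h$ extends uniquely to a map of
$\cP$-algebras $\cP(V)\to\h$, and then to an $A$-linear map $F(V)\to\h$, both
over $T_A$. The last map preserves brackets, because \eqref{eq:leibniz} and
antisymmetry express $[a_1x_1,\dots,a_nx_n]$ in terms of the $x_i$, their bracket
and their anchors, by the same formula in every algebroid. This proves the
adjunction.

Finally, tensor products over $k$ preserve quasi-isomorphisms, as do direct sums
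and, in characteristic zero, $\Sigma_n$-coinvariants.
\end{proof}

\paragraph{Semi-model categories}
We use the axioms in the form adopted in \cite{nui}, following \cite{spi,fre}.
A \emph{semi-model structure} on a bicomplete category consists of wide
subcategories of weak equivalences, fibrations and cofibrations such that:
\begin{enumerate}
\item[(S1)] All three are closed under retracts, and weak equivalences satisfy
two out of three.
\item[(S2)] Cofibrations lift against trivial fibrations. Trivial cofibrations
with cofibrant domain lift against fibrations.
\item[(S3)] Maps factor functorially as a cofibration followed by a trivial
fibration. Maps with cofibrant domain also factor functorially as a trivial
cofibration followed by a fibration.
\item[(S4)] Products, base changes and transfinite composites of (trivial)
fibrations are (trivial) fibrations.
\end{enumerate}
It is \emph{tractable} if the category is locally presentable and the trivial
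fibrations and the fibrations are each detected by lifting against a set of maps
with cofibrant domains. It is \emph{right proper} if weak equivalences are stable
under base change along fibrations.

\section{Main results}\label{sec:main}
Call a map of algebroids a \emph{weak equivalence} if it is a quasi-isomorphism,
a \emph{fibration} if it is degreewise surjective, and a \emph{cofibration} if it
has the left lifting property against the trivial fibrations. A diagram of
algebroids $\g$ is \emph{projectively cofibrant} if $0\to\g$ has the left lifting
property against the objectwise trivial fibrations. These definitions do not
presuppose any of the axioms. The two theorems below hold for both choices of
$\cP$.

\begin{theorem}\label{thm:main}
These three classes form a right proper, tractable semi-model structure on $\Algd$.
\end{theorem}

The second theorem compares this homotopy theory with that of dg-$A$-modules.

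\begin{theorem}\label{thm:forget}
The forgetful functor $U\colon\Algd\to\Mod_A/T_A$ is right Quillen and detects
weak equivalences. Moreover:
\begin{enumerate}
\item[(a)] If $\g$ is a cofibrant algebroid, then $U(\g)$ is cofibrant.
\item[(b)] Let $\cJ$ be a non-empty small category whose diagonal
$\cJ\to\cJ\times\cJ$ is homotopy cofinal. For every projectively cofibrant diagram
$\g\colon\cJ\to\Algd$, the canonical map
\[
\theta_\g\colon\hocolim_{\cJ}U(\g)\longrightarrow U(\colim_{\cJ}\g)
\]
is a weak equivalence.
\end{enumerate}
\end{theorem}

Finally, the choice of $\cP$ does not affect the homotopy theory. This is also a
result of \cite[Section 3]{nui}.

\begin{proposition}\label{prop:compare}
The inclusion of dg-Lie algebroids into $L_\infty$-algebroids is a right Quillen
equivalence.
\end{proposition}

\section{Retracts of bar resolutions}\label{sec:bar}
We first make the total complex of a bar resolution into an algebroid. Each
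statement of Section \ref{sec:main} then follows from the case of free algebroids
by passing to a retract.

\paragraph{Total complexes}
For a simplicial chain complex $X_\bullet$, let $N_pX$ be the quotient of $X_p$
by the images of the degeneracies. Let
\[
\Tot(X_\bullet)=\bigoplus_{p\geq 0}(N_pX)[p]
\]
be the direct sum total complex of this normalised bicomplex. We identify a
complex $V$ with the constant simplicial object on it, so that $\Tot(V)=V$.
We use three standard facts; see \cite[Chapter 8]{wei} and, for the third,
\cite[Section 2]{ss}.
\begin{enumerate}
\item[(T1)] $\Tot$ sends levelwise quasi-isomorphisms to quasi-isomorphisms.
\item[(T2)] If an augmentation $X_\bullet\to V$ admits an extra degeneracy, then
$\Tot(X_\bullet)\to V$ is a surjective chain homotopy equivalence.
\item[(T3)] The Eilenberg--Zilber shuffle map
$\Tot(X_\bullet)\otimes\Tot(Y_\bullet)\to\Tot(X_\bullet\otimes Y_\bullet)$
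makes $\Tot$ a lax symmetric monoidal functor. It is the identity on constant
objects.
\end{enumerate}
No boundedness is needed. For (T1), note that $N_pX$ is naturally a direct
summand of $X_p$, and that $\Tot(X_\bullet)$ is the increasing union of the
subcomplexes $\Tot_{\leq p}=\bigoplus_{q\leq p}(N_qX)[q]$, whose successive
quotients are the $(N_pX)[p]$.

\begin{lemma}\label{lem:tot}
The total complex of a simplicial algebroid $\g_\bullet$ is an algebroid,
functorially in $\g_\bullet$. For a constant simplicial algebroid one recovers the
given structure.
\end{lemma}
\begin{proof}
Regard $A$, $T_A$ and the $\cP(n)$ as constant simplicial objects. By (T3),
$\Tot(\g_\bullet)$ is a dg-$A$-module and a $\cP$-algebra, and
$\Tot(\rho)\colon\Tot(\g_\bullet)\to T_A$ preserves both structures. Each operation
is the iterated shuffle map followed by $\Tot$ of the levelwise operation.

Each rule in \eqref{eq:leibniz} is a linear relation between maps
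$\g^{\otimes n-1}\otimes A\otimes\g\to\g$. These maps are composites of the
brackets, the module structure, the action $\g\otimes A\to A$ given by the anchor,
and permutations of tensor factors. The shuffle map is natural, associative and
symmetric, so on $\Tot(\g_\bullet)$ each such composite is again the iterated
shuffle map followed by $\Tot$ of the levelwise composite. The relations hold
levelwise, and therefore hold in $\Tot(\g_\bullet)$.
\end{proof}

Concretely, the bracket of $x\in\g_p$ and $y\in\g_q$ is a signed sum of terms
$[s_\nu x,s_\mu y]$, where $s_\nu$ and $s_\mu$ are $q$-fold and $p$-fold
degeneracies. Its failure to be $A$-linear in $y$ is a signed sum of terms
$\rho(x)(a)\,s_\mu y$. For $p>0$ these are degenerate, in agreement with the fact
that $\Tot(\rho)$ vanishes in positive simplicial degrees.

\paragraph{The bar resolution}
Let $G$ be the comonad on $\Algd$ that sends an algebroid to the free algebroid on
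its underlying complex over $T_A$. The \emph{bar resolution} of $\g$ is the
augmented simplicial algebroid
\[
B_\bullet\longrightarrow\g,\qquad B_p=G^{p+1}(\g),
\]
whose faces come from the counit of $G$ and whose degeneracies come from its
comultiplication. Every $B_p$ is of the form $F(V_p)$ for a complex $V_p$ over
$T_A$. On underlying complexes, the unit of the adjunction provides an extra
degeneracy \cite[Section 8.6]{wei}. By (T2) and Lemma \ref{lem:tot}, the
augmentation induces a trivial fibration of algebroids
$\epsilon\colon\Tot(B_\bullet)\to\g$. If $\g$ is cofibrant, we can therefore choose
a map of algebroids
\begin{equation}\label{eq:section}
s\colon\g\longrightarrow\Tot(B_\bullet)\qquad\text{with}\qquad
\epsilon s=\mathrm{id}.
\end{equation}

\paragraph{Coproducts with free algebroids}
We can now prove the assertion singled out in the introduction.

\begin{proposition}\label{prop:key}
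Let $\g$ be a cofibrant algebroid and let $D\to T_A$ be a chain map with $D$
acyclic. Then $i\colon\g\to\g\amalg F(D)$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Consider the levelwise coproduct $B_\bullet\amalg F(D)$. Applying $\Tot$ to its two
coprojections and to its augmentation gives maps of algebroids
\begin{gather*}
u\colon\Tot(B_\bullet)\to\Tot\big(B_\bullet\amalg F(D)\big),\qquad
v\colon F(D)\to\Tot\big(B_\bullet\amalg F(D)\big),\\
\epsilon'\colon\Tot\big(B_\bullet\amalg F(D)\big)\to\g\amalg F(D).
\end{gather*}
In level $p$, the first coprojection is $F(V_p)\to F(V_p\oplus D)$. This is a
quasi-isomorphism by Lemma \ref{lem:free}, so $u$ is a quasi-isomorphism by (T1).

Choose $s$ as in \eqref{eq:section}, and let $s'$ be the map out of
$\g\amalg F(D)$ with components $us$ and $v$. We obtain a commuting diagram
\[
\xymatrix{
\g\ar[r]^-{s}\ar[d]_{i} & \Tot(B_\bullet)\ar[r]^-{\epsilon}\ar[d]^{u} & \g\ar[d]^{i}\\
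\g\amalg F(D)\ar[r]_-{s'} & \Tot\big(B_\bullet\amalg F(D)\big)\ar[r]_-{\epsilon'}
 & \g\amalg F(D).
}
\]
The top composite is the identity. The bottom composite has components
$\epsilon'us=i\epsilon s=i$ and $\epsilon'v$. By functoriality of $\Tot$, the
latter is the coprojection of $F(D)$. So the bottom composite is the identity as
well, and $i$ is a retract of $u$.
\end{proof}

\begin{remark}
We do not need $\Tot$ to preserve coproducts; it is enough that its values are
algebroids. The map $u$ is a quasi-isomorphism for every $\g$. What fails for the
algebroid of \cite[Example 3.2]{nui} is therefore the existence of the section $s$.
\end{remark}

\paragraph{Proof of Theorem \ref{thm:main}}
What remains is formal. The category $\Algd$ is locally presentable, hence
bicomplete, by Lemma \ref{lem:presentable}. Axiom (S1) is clear, and the first half
of (S2) holds by definition.

Let $D^n$ be the acyclic complex $k\to k$ in degrees $n$ and $n-1$, and let
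$S^{n-1}\subset D^n$ be its part of degree $n-1$. A chain map is a surjective
quasi-isomorphism exactly when it has the right lifting property against all
$S^{n-1}\to D^n$, and a surjection exactly when it has this property against all
$0\to D^n$ \cite[Section 2.3]{hov}. By adjunction, the trivial fibrations and the
fibrations of algebroids are detected by the sets
\[
I=\big\{F(S^{n-1})\to F(D^n)\big\},\qquad J=\big\{0\to F(D^n)\big\},
\]
both indexed by all $n\in\mathbb{Z}$ and all chain maps $D^n\to T_A$. This gives
(S4), and the small object argument for $I$ gives the first half of (S3). Every
$F(V)$ is cofibrant, because a surjective quasi-isomorphism of complexes over a
field has a section. In particular, the domains in $I$ and $J$ are cofibrant, as
required for tractability.

Now let $f\colon\g\to\h$ have cofibrant domain. Take one copy of $D^n$ for each
$n$ and each element of $\h_n$. Their direct sum $D$ is acyclic and has a
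tautological surjection to $\h$, through which it maps to $T_A$. This gives a
functorial factorisation of $f$ as
\[
\g\xrightarrow{\ i\ }\g\amalg F(D)\xrightarrow{\ q\ }\h
\]
with $q$ a fibration. The map $i$ is a pushout of a coproduct of maps in $J$, so it
lifts against all fibrations and is in particular a cofibration. It is a weak
equivalence by Proposition \ref{prop:key}. This completes (S3).

If $f$ is itself a trivial cofibration, then $q$ is a trivial fibration by two out
of three. Lifting $f$ against $q$ exhibits $f$ as a retract of $i$, so $f$ lifts
against all fibrations. This completes (S2).

Finally, pullbacks of algebroids are pullbacks of complexes. A surjection and its
base change have the same kernel. By the five lemma, the base change of a
quasi-isomorphism along a surjection is thus a quasi-isomorphism, which is right
properness. \qed

\paragraph{Proof of Theorem \ref{thm:forget}}
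A functor between locally presentable categories that preserves limits and
filtered colimits has a left adjoint \cite[Theorem 1.66]{ar}. By Lemma
\ref{lem:presentable}, this applies to $U$. By definition, $U$ preserves and
detects fibrations and weak equivalences. We omit it from the notation below.

\smallskip
(a) By \eqref{eq:section}, it suffices to show that $\Tot(B_\bullet)$ is a
cofibrant dg-$A$-module. The module $B_p=A\otimes\cP(V_p)$ is induced from a
complex of vector spaces, so it is cofibrant, and so is its direct summand $N_pB$.
The submodule $\Tot_{\leq p}$ is the mapping cone of a map
$(N_pB)[p-1]\to\Tot_{\leq p-1}$. Hence
$0\to\Tot_{\leq 0}\to\Tot_{\leq 1}\to\cdots$ is a sequence of cofibrations, with
colimit $\Tot(B_\bullet)$.

\smallskip
(b) We compute the homotopy colimit of a diagram $X$ of dg-$A$-modules by the
Bousfield--Kan formula (cf.\ \cite[Chapter XII]{bk})
\[
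C(X)=\Tot\Big([q]\mapsto\bigoplus_{j_0\to\dots\to j_q}X(j_0)\Big).
\]
It preserves objectwise quasi-isomorphisms by (T1), so $X$ need not be replaced
cofibrantly. The map $\theta_\g\colon C(\g)\to\colim\g$ is given by the colimit
cocone for $q=0$ and is zero for $q>0$. The functor $C$ commutes with colimits,
with tensoring by a fixed complex, and with $\Tot$.

\emph{Free diagrams.} The forgetful functor from diagrams of algebroids to
families $(W_i)_{i\in\cJ}$ of complexes over $T_A$ has a left adjoint. It sends
$(W_i)$ to the diagram
\[
F(V),\qquad\text{where}\qquad V(j)=\bigoplus_{i\to j}W_i.
\]
Call such diagrams free. We claim that $\theta_{F(V)}$ is a quasi-isomorphism.
The colimit of $F(V)$ is $F(W)$, where $W=\bigoplus_iW_i$. By the formula of Lemma
\ref{lem:free}, it is enough to show that $C(V^{\otimes n})\to W^{\otimes n}$ is a
quasi-isomorphism for each $n\geq 1$.

Let $K(i_1,\dots,i_n)$ be the category of objects $j\in\cJ$ equipped with maps
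$i_r\to j$ for $1\leq r\leq n$. The map in question is the direct sum, over all
$(i_1,\dots,i_n)$, of the augmentations
\[
N_*\big(K(i_1,\dots,i_n);k\big)\otimes W_{i_1}\otimes\dots\otimes W_{i_n}
\longrightarrow W_{i_1}\otimes\dots\otimes W_{i_n},
\]
where $N_*(-;k)$ denotes normalised chains on the nerve. So we need these nerves
to be contractible. The category $K(i_1)$ has an initial object, and the
contractibility of all $K(i_1,i_2)$ is the hypothesis on $\cJ$. For the projection
$K(i_1,\dots,i_n)\to K(i_1,\dots,i_{n-1})$, the comma category under an object with
vertex $j$ is $K(j,i_n)$. A functor with contractible comma categories is a
homotopy equivalence on nerves \cite[Theorem A]{quiK}, so the claim follows by
induction on $n$.

\emph{Cofibrant diagrams.} Let $B_\bullet\to\g$ be the bar resolution for the
adjunction just described. Each $B_p$ is a free diagram, and the unit gives an
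extra degeneracy on the complexes $B_\bullet(j)$ for every $j$. Thus
$\epsilon\colon\Tot(B_\bullet)\to\g$ is an objectwise trivial fibration. Since $\g$
is projectively cofibrant, $\epsilon$ has a section $s$. The maps of algebroids
\[
\g(j)\xrightarrow{\ s\ }\Tot\big(B_\bullet(j)\big)\longrightarrow
\Tot\big(\colim_{\cJ}B_\bullet\big)
\]
form a cocone, which defines the map $s'$ in the diagram
\[
\xymatrix@C=2.6pc{
C(\g)\ar[r]^-{C(s)}\ar[d]_{\theta_\g}
 & C(\Tot B_\bullet)\cong\Tot C(B_\bullet)\ar[r]^-{C(\epsilon)}
   \ar[d]^{\Tot(\theta_{B_\bullet})}
 & C(\g)\ar[d]^{\theta_\g}\\
{\colim_{\cJ}\g}\ar[r]_-{s'}
 & {\Tot\big(\colim_{\cJ}B_\bullet\big)}\ar[r]_-{\epsilon'}
 & {\colim_{\cJ}\g}.
}
\]
Here $\epsilon'$ is induced by the augmentation, and the right square commutes by
naturality of $\theta$. In the left square, both composites are zero for $q>0$ and
are the above cocone for $q=0$. The top row composes to the identity. So does the
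bottom row, as one sees by restricting to each $\g(j)$. Hence $\theta_\g$ is a
retract of $\Tot(\theta_{B_\bullet})$, which is a quasi-isomorphism by the free case
and (T1). \qed

\paragraph{Proof of Proposition \ref{prop:compare}}
The inclusion has a left adjoint $L$, for the same reason as $U$, and it preserves
and detects fibrations and weak equivalences. It therefore suffices to show that
the unit $\eta\colon\g\to L(\g)$ is a quasi-isomorphism for every cofibrant
$L_\infty$-algebroid $\g$.

On a free $L_\infty$-algebroid the unit is
$A\otimes L_\infty(V)\to A\otimes\Lie(V)$. This is a quasi-isomorphism, because
$L_\infty(n)\to\Lie(n)$ is one for every $n$ \cite[Section 13.2]{lv}. By (T1), the
map $u\colon\Tot(B_\bullet)\to\Tot(L(B_\bullet))$ is then a quasi-isomorphism,
where $B_\bullet$ is the bar resolution of $\g$. The target of $u$ is a dg-Lie
algebroid by Lemma \ref{lem:tot}. With $s$ as in \eqref{eq:section}, we thus have
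$us=s'\eta$ for a unique map $s'\colon L(\g)\to\Tot(L(B_\bullet))$. The augmentation
$\epsilon'\colon\Tot(L(B_\bullet))\to L(\g)$ satisfies $\epsilon'u=\eta\epsilon$.
Hence $\epsilon's'\eta=\eta$, and $\epsilon's'=\mathrm{id}$ by the universal
property of $\eta$. So $\eta$ is a retract of $u$. \qed

\end{document}
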